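\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,booktabs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Kc}{\widetilde K}
\newcommand{\Aff}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
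\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}

\title{Extreme Points of the Convex Hull of a Self-Similar Set:\\
Dimension Zero in \(\R^3\), Positive Dimension in \(\R^4\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(K\subset\R^d\) be the attractor of finitely many contracting
similarities, and let \(E\) be the set of extreme points of its convex hull.
We prove that \(E\) has Hausdorff dimension zero for every such \(K\) if and
only if \(d\leq3\). For \(d\leq3\) even the upper box dimension vanishes, with
no assumption on the overlaps or on the rotations. In \(\R^4\) we give five
explicit similarities for which \(\dimH E>0\). For \(d\geq5\), the dimension
can exceed \(d-4-\eps\) while the pieces of \(K\) have disjoint convex hulls.
The examples come from a free group of rotations of a round cone. For the
upper bound, a count of the cells of a hyperplane arrangement reduces the
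problem to the number of rotations that occur on the boundary of the hull, and
an entropy argument shows that in \(\R^3\) this number grows subexponentially.
\end{abstract}

\noindent\textbf{Keywords:} self-similar set, convex hull, extreme point,
Hausdorff dimension, entropy, free group of rotations.

\section{Introduction}\label{sec:intro}

The convex hull of a self-similar set need not be a polytope: two planar maps
with an irrational rotation angle already produce infinitely many extreme
points. In the known examples, however, the set \(E\) of extreme points is very
small. Strichartz and Wang~\cite{SW} studied the convex hulls of self-affine
tiles, where all maps have the same linear part, and Kenyon, Li, Strichartz and
Wang~\cite{KLSW} proved that \(E\) has dimension zero in that setting.
Conditions for the hull to be a polytope, and descriptions of its boundary in
special families, are given in~\cite{DT,KK,Vass,CW,SP}.

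For maps with different rotations, Tetenov and Davydkin~\cite{TD}, who credit
the problem to V.~V.~Aseev, asked for the structure of the boundary of the hull
when \(E\) is infinite. As a partial answer they proved that \(\dimH E=0\) in
the plane under the \emph{open convex set condition}: some nonempty open convex
set contains its images under the maps, and these images are disjoint. For
arbitrary planar self-similar sets, Tetenov~\cite{Tet} later showed that \(E\)
has length zero, which gives no bound on the dimension below~\(1\).

These results leave open whether \(\dimH E\) always vanishes, even for
\(d=2\). The proof in~\cite{TD} uses the cyclic order on the boundary, the
separation of the pieces, and the commutativity of planar rotations. For
noncommuting rotations in \(\R^d\), \(d\geq3\), we know of no general estimate
other than the trivial one, \(\dimH E\leq d-1\).

We answer the question in every dimension. The answer is positive for
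\(d\leq3\), without any additional hypothesis, and negative for \(d\geq4\).
For \(d\geq5\) it is negative even under the open convex set condition.

\subsection{Notation and conventions}

For a word \(w=i_1\ldots i_n\) we write \(|w|=n\) and
\(f_w=f_{i_1}\circ\dots\circ f_{i_n}\); products of matrices are indexed in the
same way. The first \(n\) letters of a sequence \(\omega\) form the word
\(\omega|n\). The letter \(C\) stands for constants that depend only on the
system of maps, or on the group, under consideration. The following symbols
are used repeatedly.

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
symbol & meaning\\
\midrule
\(K\), \(\Kc\), \(E\) & attractor, its convex hull, extreme points of the hull\\
\(h(u)\), \(\Kc(u)\) & support function and support face of \(\Kc\)\\
\(X_n\) & number of maps of level \(n\) whose piece meets \(E\)\\
\(M_n\) & number of linear parts of level \(n\) that occur on \(\partial\Kc\)\\
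\(F(u)\), \(V(u)\) & flag of a support face, span of its normal lines\\
\(H\), \(I\) & Shannon entropy, mutual information\\
\(\dimH\), \(\dimB\) & Hausdorff dimension, upper box dimension\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Structure of the paper}

The main theorem is formulated in Section~\ref{sec:setting}.
Section~\ref{sec:cover} bounds the dimension of \(E\) in terms of \(M_n\). The
examples are built in Section~\ref{sec:lower}, which can be read on its own.
Section~\ref{sec:upper} estimates \(M_n\) in \(\R^3\).
Section~\ref{sec:completion} assembles the proof and gives two corollaries, and
Section~\ref{sec:discussion} lists remaining questions. Two auxiliary lemmas
are proved in Appendix~\ref{app:technical}. The classical results that we quote
are stated in Appendix~\ref{app:standard}.

\section{Problem setting and main result}\label{sec:setting}

Consider finitely many similarities of \(\R^d\),
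\[
  f_i(x)=r_iO_ix+a_i,\qquad 0<r_i<1,\quad O_i\in O(d),\quad a_i\in\R^d .
\]
Their \emph{attractor}, or self-similar set, is the unique nonempty compact set
with \(K=\bigcup_if_i(K)\). It is the image of the coding map
\(\pi(\omega)=\lim_nf_{\omega|n}(0)\); see~\cite{Fal}. We call \(\omega\) a
\emph{code} of the point \(\pi(\omega)\). Let \(\Kc=\conv K\), and let
\(E\subset K\) be the set of \emph{extreme points} of \(\Kc\), that is, points
that are not interior to any segment in \(\Kc\). Put
\[
  h(u)=\max_{x\in\Kc}\ip ux,\qquad
  \Kc(u)=\{x\in\Kc:\ip ux=h(u)\}.
\]
We exclude the trivial case in which \(K\) is a point.

\begin{theorem}[Main result]\label{thm:main}\leavevmode
\begin{enumerate}
\item[\rm(i)] If \(d\leq3\), then \(\dimH E=\dimB E=0\) for every self-similar
set in \(\R^d\).
\item[\rm(ii)] If \(d\geq4\), there is a self-similar set in \(\R^d\),
generated by five maps, with \(\dimH E>0\).
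\item[\rm(iii)] If \(d\geq5\) and \(\eps>0\), there is a self-similar set in
\(\R^d\) such that the sets \(f_i(\Kc)\) are pairwise disjoint and
\(\dimH E>d-4-\eps\).
\end{enumerate}
\end{theorem}

\begin{remark}[separation and terminology]
In (iii), a small neighbourhood of \(\Kc\) verifies the open convex set
condition. Some authors~\cite{CW,SP} call every point of \(K\cap\partial\Kc\)
extreme. That larger set has positive dimension already for the Sierpi\'nski
triangle, and it is not the set studied here.
\end{remark}

\subsection*{Idea of the proof}

For the \emph{lower bounds} we use a round cone in \(\R^4\). Its rotation group
is \(SO(3)\), which contains a free group. Contractions that fix the apex and
rotate the cone therefore spread one point of its surface over exponentially
many different generators. One more map places the apex of a small copy of the
cone at that point, tangentially to the large cone. The tangency allows the
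same mechanism to act again inside each copy, and this yields a Cantor set of
extreme points.

For the \emph{upper bound}, the first observation is that pieces with a common
linear part are translates of each other, and few of them can contain extreme
points. Thus \(E\) can be large only if exponentially many rotations occur among
the pieces that touch \(\partial\Kc\). In that case there is a stationary
sequence of support faces whose rotations have positive entropy. In \(\R^3\) we
rule this out by looking at the normal lines to these faces, regarded as vectors
in \(\R^6\).

If the normal lines are in general position, then six faces can be moved
simultaneously to other faces, within a fixed compact family, by only finitely
many isometries. Positive entropy would then contradict a convolution inequality
for subgroups of \(O(3)\). If they are not in general position, the rotations
respect a countable family of axes. Rotations about one axis commute, so the
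entropy is again zero.

\section{Covering the extreme points}\label{sec:cover}

In this section \(f_1,\dots,f_m\) may be any invertible affine contractions of
\(\R^d\). Let \(r_*<1\) be their largest Lipschitz constant. Define
\[
  \mathcal X_n=\{f_w:|w|=n,\ f_w(K)\cap E\neq\varnothing\},\qquad
  X_n=\#\mathcal X_n .
\]
Here maps are counted, not words. Let \(M_n\) be the number of distinct linear
parts of the maps \(f_w\) with \(|w|=n\) and
\(f_w(K)\cap\partial\Kc\neq\varnothing\).

If \(y\in\Kc\) and \(f_w(y)\in E\), then \(y\in E\), because
\(f_w(\Kc)\subset\Kc\). Hence the property \(f_w(K)\cap E\neq\varnothing\)
passes from \(w\) to every block of consecutive letters of \(w\). In particular,
\(X_{n+k}\leq X_nX_k\).

We cover \(E\) by fixing the coarse part of an extreme point on the cells of a
hyperplane arrangement, so that the remainder affects only the diameters.
Kukushkin~\cite{Kuk} used a covering of this type for random countable
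zonotopes. Counting the vertices of a Minkowski sum by an arrangement is
classical~\cite{GS}, and the recursion over blocks is similar to Gusfield's
bound for parametric shortest paths~\cite{Gus}.

\begin{lemma}[block inequality]\label{lem:block}
For all positive integers \(b\) and \(n\),
\[
  X_{bn}\leq M_n^{\,b}\,(bX_n^2+1)^d .
\]
If \(d=2\), then also \(X_{2n}\leq2M_n^2X_n\).
\end{lemma}

\begin{proof}
Each map in \(\mathcal X_{bn}\) has the form \(g_1\circ\dots\circ g_b\) with
\(g_j\in\mathcal X_n\). Fix the linear parts \(A_1,\dots,A_b\) of the factors;
there are at most \(M_n^b\) choices. Put
\[
  T_j=\{A_1\cdots A_{j-1}\,g(0):g\in\mathcal X_n\text{ has linear part }A_j\},
  \qquad T=T_1+\dots+T_b .
\]
The compositions with the chosen linear parts are the maps \(x\mapsto Ax+t\),
where \(A=A_1\cdots A_b\) and \(t\in T\). All of them send \(K\) into \(K\). If
\(t\) is a convex combination of other points of \(T\), then \(Ay+t\) is not
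extreme for any \(y\in K\). So only the vertices of \(\conv T\) contribute to
\(\mathcal X_{bn}\).

Consider the hyperplanes \((t-t')^\perp\), where \(t\neq t'\) belong to the same
\(T_j\). There are at most \(bX_n^2\) of them, and their complement has at most
\((bX_n^2+1)^d\) components. As \(u\) ranges over one component, the maximizer
of \(\ip u\cdot\) on each \(T_j\), and hence on \(T\), is unique and constant.
Every vertex of \(\conv T\) is the maximizer for an open set of vectors \(u\),
so it arises from some component. This proves the first inequality. The second
holds because a sum of two polygons with at most \(X_n\) vertices each has at
most \(2X_n\) vertices.
\end{proof}

\begin{proposition}[reduction to linear parts]\label{prop:reduction}
If \(\log M_n=o(n)\), then \(\dimB E=0\).
\end{proposition}

\begin{proof}
The limit \(\xi=\lim n^{-1}\log X_n\in[0,\log m]\) exists by
submultiplicativity. Lemma~\ref{lem:block} gives \(b\xi\leq2d\xi\) for every
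\(b\), so \(\xi=0\). The set \(E\) is covered by \(X_n\) sets of diameter at
most \(r_*^n\diam K\), and the claim follows.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Systems that preserve a cone}

Write points of \(\R^4\) as \((t,y)\in\R\times\R^3\), and let \(SO(3)\) act on
the second factor. Set
\[
  \theta=\frac{(1,\sqrt2,0)}{\sqrt3},\qquad
  p=\frac{(1,\theta)}{\sqrt2},\qquad
  Qx=x-2\ip xp\,p .
\]
Given \(0<r\leq1/10\) and \(R_1,\dots,R_m\in SO(3)\), let \(K\) be the attractor
of
\begin{equation}\label{eq:system}
  f_0(x)=p+rQx,\qquad f_i(x)=rR_ix\quad(1\leq i\leq m).
\end{equation}
In this section \(w\) and \(w'\) denote words, possibly empty, in the letters
\(1,\dots,m\). The points \(0\) and \(p=f_0(0)\) belong to \(K\). Locating the
first letter \(0\) in a code, we see that
\begin{equation}\label{eq:decomposition}
  K=\{0\}\cup\bigcup_wf_{w0}(K).
\end{equation}

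\begin{lemma}[invariant cone]\label{lem:cone}
The set \(K\) is contained in \(D=\{(t,y):|y|\leq t\leq1\}\).
\end{lemma}

\begin{proof}
It suffices to check that \(f_0(D)\subset D\). Write
\(x=\alpha p+\beta p'+\zeta\), where \(p'=(1,-\theta)/\sqrt2\) and
\(\zeta\perp p,p'\). In these coordinates \(D\) is given by
\[
  \alpha,\beta\geq0,\qquad|\zeta|^2\leq2\alpha\beta,\qquad\alpha+\beta\leq\sqrt2,
\]
and \(f_0\) sends \((\alpha,\beta,\zeta)\) to \((1-r\alpha,r\beta,r\zeta)\). The
inequalities are preserved, since \(1-r\alpha\geq r\alpha\) and
\(1+r\sqrt2\leq\sqrt2\).
\end{proof}

The support function of \(D\) is \(\psi(t,y)=\max(t+|y|,0)\). It is
\(SO(3)\)-invariant and \(\sqrt2\)-Lipschitz. For \(\theta'\in S^2\), put
\(u(\theta')=(-1,\theta')/\sqrt2\). Then
\begin{equation}\label{eq:normals}
  \psi(u(\theta'))=0,\qquad
  \ip{u(\theta')}{Rp}=-\tfrac14|\theta'-R\theta|^2\quad(R\in SO(3)).
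\end{equation}
In particular, \(Q\) fixes \(u(\theta)\).

\begin{lemma}[selection of a word]\label{lem:selection}
Let \(\theta'\in S^2\setminus\{\theta\}\) and
\(\delta=|\theta'-\theta|^2/4\). Let \(B\subset\R^4\) be the closed ball with
centre \(u(\theta')\) and radius \(\delta/10\). Suppose that
\begin{equation}\label{eq:isolated}
  |R_w\theta-R_{w'}\theta|\geq7\sqrt\delta
  \qquad\text{whenever }w'\neq w,\ |w'|\leq|w| .
\end{equation}
Then every \(u\in R_wQB\) satisfies
\[
  \ip u{f_w(p)}\geq0.9\,\delta r^{|w|},\qquad
  \ip ux\leq0.3\,\delta r^{|w|}\quad\text{for }x\in f_{w'0}(K),\ w'\neq w .
\]
\end{lemma}

\begin{proof}
Write \(u=R_wQz\) with \(z\in B\). Then
\(\ip u{R_wp}=-\ip zp\geq0.9\delta\), which is the first inequality. Since
\(Qu(\theta')=u(\theta')+2\delta p\), we have
\begin{equation}\label{eq:near}
  |u-u(R_w\theta')|\leq2.1\delta,\qquad\text{and hence}\quad\psi(u)\leq3\delta .
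\end{equation}
If \(|w'|>|w|\), then \(f_{w'0}(K)\subset r^{|w|+1}D\), and the second inequality
follows.

Let \(|w'|\leq|w|\) and \(w'\neq w\). Put \(u'=R_{w'}^{-1}u\) and
\(s=-\ip{u'}p\). By~\eqref{eq:isolated},
\(|R_w\theta'-R_{w'}\theta|\geq5\sqrt\delta\). Thus~\eqref{eq:normals}
and~\eqref{eq:near} give \(s\geq6.25\delta-2.1\delta>4\delta\). For \(x\in K\),
\[
  \ip{u'}{f_0(x)}\leq-s+r\psi(Qu')\leq-s+r\bigl(3\delta+2\sqrt2\,s\bigr)<0 .
\]
So \(\ip u\cdot\) is negative on \(f_{w'0}(K)\).
\end{proof}

\subsection{A Cantor set of extreme points}

\begin{definition}[admissible sequence]\label{def:admissible}
For \(k\geq0\), let \(\theta_k\in S^2\setminus\{\theta\}\), let
\(\delta_k=|\theta_k-\theta|^2/4\), and let \(\Omega_k\) be a finite nonempty set
of words. The sequence \((\theta_k,\Omega_k)\) is \emph{admissible} if, for all
\(k\) and all \(w\in\Omega_k\),
\begin{enumerate}
\item[(a)] \(|R_w\theta-\theta_k|\leq\delta_k/20\);
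\item[(b)] \(40\sqrt{\delta_{k+1}}\leq\delta_k\), and \eqref{eq:isolated} holds
with \(\delta=\delta_{k+1}\).
\end{enumerate}
\end{definition}

\begin{lemma}[nested directions]\label{lem:nested}
Let \((\theta_k,\Omega_k)\) be admissible and let \(w_k\in\Omega_k\) for all
\(k\). The point \(x=\pi(w_0\,0\,w_1\,0\ldots)\) has no other code, and it is the
unique maximizer on \(K\) of a linear functional. In particular, \(x\in E\). If
\(x'\) corresponds to another sequence of words, which first differs at index
\(k\), then
\begin{equation}\label{eq:separation}
  |x-x'|\geq\tfrac12\,\delta_{k+1}\,r^{|w_0|+\dots+|w_k|+k}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(B_k\) be the ball of Lemma~\ref{lem:selection} for \(\theta'=\theta_k\).
Points of \(QB_{k+1}\) lie within
\(\sqrt{2\delta_{k+1}}+\delta_{k+1}/10\leq\delta_k/20\) of \(u(\theta)\).
Together with (a), this gives \(R_{w_k}QB_{k+1}\subset B_k\). By compactness
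there are vectors \(u_k\in B_k\) with \(u_k=R_{w_k}Qu_{k+1}\) for all \(k\).

By Lemma~\ref{lem:selection} and~\eqref{eq:decomposition}, every code of a
maximizer of \(\ip{u_k}\cdot\) on \(K\) begins with \(w_k0\). The orthogonal part
of \(f_{w_k0}\) is \(R_{w_k}Q\), so the rest of the code represents a maximizer
of \(\ip{u_{k+1}}\cdot\). By induction, \(w_0\,0\,w_1\,0\ldots\) is the only code
of a maximizer of \(\ip{u_0}\cdot\).

Now delete the common prefix \(w_00\ldots w_{k-1}0\) from the codes of \(x\) and
\(x'\). The resulting points \(y\) and \(y'\) satisfy
\(\ip{u_k}{y-y'}\geq0.6\,\delta_{k+1}r^{|w_k|}\) by Lemma~\ref{lem:selection}.
As \(|u_k|\leq1.1\), this proves~\eqref{eq:separation}.
\end{proof}

\subsection{Dimension four}

Let \(\Phi\subset SO(3)\) be generated by the rotations through
\(\arccos(3/5)\) about two coordinate axes. By Proposition~\ref{prop:free},
\(\Phi\) is free on these generators. Lengths of elements refer to them.

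\begin{lemma}[orbit of \(\theta\)]\label{lem:orbit}
If \(R\in\Phi\) is not the identity and has length at most \(n\), then
\(|R\theta-\theta|\geq3^{-5n}\). Moreover, there is \(j_0\geq1\) such that, for
all integers \(j\geq j_0\), the set
\[
  \mathcal N_j=\{R\in\Phi:R\text{ has length at most }8j,\
  |R\theta-\theta|\leq3^{-j}\}
\]
has at least \(3^j\) elements.
\end{lemma}

\begin{proof}
The coordinates of \(5^n\sqrt3\,(R\theta-\theta)\) have the form \(a+b\sqrt2\)
with integers \(|a|,|b|\leq2\cdot5^n\). If all of them vanished, \(R\) would fix
two basis vectors and would be the identity. For a nonzero coordinate,
\(|a+b\sqrt2|\geq|a-b\sqrt2|^{-1}\geq5^{-n-1}\). Hence
\(|R\theta-\theta|\geq25^{-n}/9\geq3^{-5n}\).

There are at least \(3^{4j}\) elements of length \(4j\), and \(S^2\) is covered
by \(C9^j\) sets of diameter \(3^{-j}\). One of these sets contains \(R\theta\)
for at least \(9^j/C\) of these elements. If \(R'\) is one of them, all the
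corresponding products \(R'^{-1}R\) belong to \(\mathcal N_j\).
\end{proof}

\begin{theorem}[example in \(\R^4\)]\label{thm:four}
In~\eqref{eq:system}, let \(r=1/10\), and let \(R_1,\dots,R_4\) be the two
generators of \(\Phi\) and their inverses. Then \(\dimH E\geq10^{-8}\).
\end{theorem}

\begin{proof}
\step{Step 1: an admissible sequence.}
Put \(j_k=10^{4k}j_0\). Choose \(S_k\in\mathcal N_{j_k}\) other than the identity
and let \(\theta_k=S_k\theta\). By Lemma~\ref{lem:orbit},
\[
  \tfrac14\,3^{-80j_k}\leq\delta_k\leq\tfrac14\,3^{-2j_k}.
\]
Let \(\Omega_k\) consist of the reduced words of the elements of
\(S_k\mathcal N_{100j_k}\). There are at least \(3^{100j_k}\) of them, and their
lengths are at most \(808j_k\).

Condition (a) holds since \(3^{-100j_k}\leq\delta_k/20\). Also
\(40\sqrt{\delta_{k+1}}\leq20\cdot3^{-10^4j_k}\leq\delta_k\). Let
\(w\in\Omega_k\), \(w'\neq w\) and \(|w'|\leq|w|\). As \(w\) is reduced,
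\(R_{w'}\neq R_w\), and Lemma~\ref{lem:orbit} gives
\[
  |R_w\theta-R_{w'}\theta|\geq3^{-8080j_k}\geq7\sqrt{\delta_{k+1}}.
\]
This verifies (b).

\step{Step 2: distribution of mass.}
Choose \(w_k\in\Omega_k\) independently and uniformly, and let \(\mu\) be the law
of the point \(x\in E\) from Lemma~\ref{lem:nested}. The right-hand side
of~\eqref{eq:separation} is at least
\[
  \tfrac18\,3^{-8\cdot10^5j_k}\,10^{-1000j_k}\geq\eps_k,
  \qquad\text{where }\eps_k=3^{-10^6j_k}.
\]
If \(\eps_{k+1}\leq\diam U<\eps_k\), then all the constructed points in \(U\)
have the same \(w_k\). Therefore
\(\mu(U)\leq3^{-100j_k}=\eps_{k+1}^{\,s}\leq(\diam U)^s\) with \(s=10^{-8}\).
Proposition~\ref{prop:mass} completes the proof.
\end{proof}

\subsection{Separated examples}

\begin{theorem}[examples with disjoint hulls]\label{thm:five}
Let \(d\geq5\) and let \(b\geq5\) be an integer. There is a self-similar set in
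\(\R^d\) whose first-level pieces have disjoint convex hulls, and for which
\[
  \dimH E\geq\frac{\log(b^{d-4}-1)}{\log(2b)} .
\]
\end{theorem}

\begin{proof}
\step{Step 1: the system.}
Put \(r=1/(2b)\) and \(m=b^{d-4}-1\). Let \(R_1,\dots,R_m\) freely generate a
subgroup of \(\Phi\). By Lemma~\ref{lem:orbit}, distinct words \(w\) give
distinct points \(R_w\theta\). The closure of the semigroup \(\{R_w\}\) is a
closed subgroup of \(SO(3)\) that is not virtually abelian, so it is all of
\(SO(3)\).

Enumerate \(\{0,2,\dots,2b-2\}^{d-4}\) as \(c_0,\dots,c_m\). With \(f_i\) as
in~\eqref{eq:system}, consider the similarities
\[
  (x,z)\longmapsto\bigl(f_i(x),\,r(z+c_i)\bigr),\qquad0\leq i\leq m,
\]
of \(\R^4\times\R^{d-4}\). The cubes \(r([0,1]^{d-4}+c_i)\) lie in the unit cube
at mutual distances at least \(r\). So the pieces have disjoint convex hulls,
and points whose codes differ within the first \(N\) letters are at distance at
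least \(r^N\). A code from Lemma~\ref{lem:nested} represents an extreme point
for the new system as well, since it is the only code that maximizes
\(\ip{(u_0,0)}\cdot\).

\step{Step 2: an admissible sequence.}
Start with any \(\theta_0\neq\theta\). Given \(\theta_k\), choose \(L_k\) so that
the points \(R_w\theta\) with \(|w|\leq L_k\) form a \(\delta_k/20\)-net in
\(S^2\). Then every word can be extended on the right, by at most \(L_k\)
letters, to a word that satisfies (a). Put
\(n_k=(k+1)\sum_{i\leq k}(L_i+1)\), and let \(\Omega_k\) contain one such
extension of each word of length \(n_k\). Finally, choose
\(\theta_{k+1}\neq\theta\) so close to \(\theta\) that (b) holds.

\step{Step 3: distribution of mass.}
Choose \(w_k\in\Omega_k\) independently and uniformly. The first \(n_k\) letters
of \(w_k\) are then independent and uniform in \(\{1,\dots,m\}\). By the choice
of \(n_k\), such letters occupy all but \(o(N)\) of the first \(N\) positions of
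the code, uniformly over the choices. Each prefix of length \(N\) therefore has
probability at most \(m^{-N+o(N)}\). Step~1 and Proposition~\ref{prop:mass} give
\(\dimH E\geq\log m/\log(1/r)\).
\end{proof}

\section{Upper bound}\label{sec:upper}

Throughout this section \(f_1,\dots,f_m\) are contracting similarities of
\(\R^3\). Our aim is to show that \(\log M_n=o(n)\). The ratios of the maps
\(f_w\) with \(|w|=n\) take at most \((n+1)^m\) values, so only the orthogonal
parts matter.

\subsection{A stationary sequence of support faces}

Consider the compact space and the continuous map
\[
  Z=\{(u,\omega)\in S^2\times\{1,\dots,m\}^{\mathbb N}:\pi(\omega)\in\Kc(u)\},
  \qquad T(u,\omega)=(O_{\omega_1}^{-1}u,\sigma\omega),
\]
where \(\sigma\) is the shift. If \((u,\omega)\in Z\), then \(\pi(\omega)\)
maximizes \(\ip u\cdot\) on the subset \(f_{\omega_1}(\Kc)\) of \(\Kc\). It
follows that \(T(Z)\subset Z\) and
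\begin{equation}\label{eq:face}
  f_{\omega_1}\bigl(\Kc(O_{\omega_1}^{-1}u)\bigr)\subset\Kc(u).
\end{equation}
For a probability measure \(\PP\) on \(Z\), let \(H_n(\PP)\) be the entropy of
the random matrix \(O_{\omega|n}\). If \(\PP\) is \(T\)-invariant, this sequence
is subadditive, and we put
\(\rho(\PP)=\lim H_n(\PP)/n=\inf H_n(\PP)/n\).

\begin{lemma}[passage to an ergodic measure]\label{lem:ergodic}
There is an ergodic \(T\)-invariant probability measure \(\PP\) with
\(\rho(\PP)\geq\limsup n^{-1}\log M_n\).
\end{lemma}

\begin{proof}
We follow Misiurewicz's proof of the variational principle~\cite{Mis}. For each
value of \(O_{\omega|n}\) on \(Z\), select one point at which it is attained. Let
\(\PP_n\) be uniform on the selected points. Then
\(H_n(\PP_n)\geq\log M_n-m\log(n+1)\).

Fix \(k\). Cut \(\omega|n\) into blocks of length \(k\) and two end pieces of
length less than \(k\), in each of the \(k\) possible ways. The matrices of the
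blocks and the letters of the end pieces determine \(O_{\omega|n}\). Summing
over the cuts and using the concavity of entropy, we obtain
\[
  kH_n(\PP_n)\leq\sum_{j<n}H_k(T^j\PP_n)+2k^2\log m
  \leq nH_k\Bigl(\frac1n\sum_{j<n}T^j\PP_n\Bigr)+2k^2\log m .
\]
Take a weak limit of these averages along a subsequence that realizes the upper
limit. It is invariant, and it satisfies the required inequality because each
\(H_k\) is continuous. The function \(\rho\) is upper semicontinuous. It is also
affine, since \(H_n\) is affine up to an error of at most \(\log2\). By
Proposition~\ref{prop:bauer}, \(\rho\) attains its maximum at an extreme point
of the set of invariant measures, that is, at an ergodic measure.
\end{proof}

Fix such a measure \(\PP\). Write \(u_n=O_{\omega|n}^{-1}u\), and let \(\nu\) be
the common law of \(u_0,u_1,\dots\). We shall prove the following statement.
\begin{equation}\label{eq:goal}
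\parbox{0.82\textwidth}{For every \(\eta>0\) and all large \(n\), there is a set
of at most \(e^{3\eta n}\) matrices that contains \(O_{\omega|n}\) with
probability at least \(1-6\eta\).}
\end{equation}
We use several times that two random variables with the same law, one of which
is almost surely at most the other, are almost surely equal.

The next lemma is a form of the familiar fact that isometric extensions add no
entropy. It is proved in Appendix~\ref{app:information}.

\begin{lemma}[directions carry little information]\label{lem:information}
We have \(I(u_0;\omega|n)=o(n)\) and \(I(u_n;\omega|n)=o(n)\).
\end{lemma}

\subsection{A convolution inequality}

For a finite subset \(S\) of a group \(\Gamma\), let \(\lambda(S)\) be the
operator \(\varphi\mapsto\sum_{g\in S}\varphi(g^{-1}\,\cdot\,)\) on
\(\ell^2(\Gamma)\).

\begin{lemma}[rapid decay]\label{lem:rd}
Let \(\Gamma\) be a finitely generated group of similarities of \(\R^3\). If the
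elements of \(S\subset\Gamma\) have word length at most \(n\), where \(n\geq1\),
and pairwise distinct orthogonal parts, then
\[
  \|\lambda(S)\|^2\leq Cn^C\,\#S .
\]
\end{lemma}

Inequalities of this type go back to Haagerup~\cite{Haa}. The lemma follows by
known methods, and we include a proof in Appendix~\ref{app:rd}.

\begin{corollary}[matrices that respect an axis]\label{cor:axis}
For lines \(\ell,\ell'\) through the origin, at most \(Cn^C\) distinct matrices
\(O_w\) with \(|w|=n\) satisfy \(O_w\ell'=\ell\).
\end{corollary}

\begin{proof}
Work in the group generated by \(O_1,\dots,O_m\). The set \(S\) in question lies
in one coset of the stabilizer of \(\ell'\). This stabilizer embeds in
\(O(1)\times O(2)\), so it is virtually abelian. Testing \(\lambda(S)\) on the
indicators of its F\o lner sets gives \(\|\lambda(S)\|=\#S\). Now apply
Lemma~\ref{lem:rd}.
\end{proof}

\subsection{Flags and normal lines}

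A \emph{flag} is a pair \((u,L)\), where \(u\in S^2\) and \(L\) is a nonempty
affine subspace perpendicular to \(u\). A similarity \(g(x)=rOx+a\) acts on
flags by \(g(u,L)=(Ou,gL)\). Put
\[
  F(u)=(u,\aff\Kc(u)).
\]
The maps \(u\mapsto\Kc(u)\) and \(u\mapsto F(u)\) are Borel. By~\eqref{eq:face},
\(\dim\Kc(u_1)\leq\dim\Kc(u_0)\), so these dimensions agree almost surely. Hence
\begin{equation}\label{eq:flag}
  F(u_0)=f_{\omega|n}F(u_n)\qquad\text{almost surely}.
\end{equation}

The line through \(x\) with direction \(u\) has Pl\"ucker coordinates
\((u,x\times u)\in\R^6\). Define
\[
  V(u,L)=\operatorname{span}\{(u,x\times u):x\in L\},\qquad V(u)=V(F(u)).
\]
Then \(V(g(u,L))=g_*V(u,L)\), where \(g_*\) is the invertible linear map
\begin{equation}\label{eq:star}
  g_*(v,z)=\bigl(Ov,\ a\times Ov+r\det(O)\,Oz\bigr).
\end{equation}

\begin{definition}[general position]
The law \(\nu\) is \emph{in general position} if \(\nu\{u:V(u)\subset W\}=0\) for
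every proper linear subspace \(W\) of \(\R^6\).
\end{definition}

Let \(G\subset S^2\) be a compact set such that the restrictions of
\(u\mapsto\Kc(u)\) and \(u\mapsto F(u)\) to \(G\) are continuous. Put
\[
  Y=\bigl\{(F(v_0),\dots,F(v_6)):v_0,\dots,v_6\in G,\
  V(v_1)+\dots+V(v_6)=\R^6\bigr\}.
\]

\begin{lemma}[rigidity of six faces]\label{lem:rigid}
For each \(y\in Y\), only finitely many isometries \(g\) of \(\R^3\) satisfy
\(gy\in Y\), and only the identity fixes \(y\).
\end{lemma}

\begin{proof}
The vectors \(v_1,\dots,v_6\) span \(\R^3\). If \(g(x)=Ox+b\) and \(gy\in Y\),
then
\begin{equation}\label{eq:translation}
  \ip b{Ov_j}=h(Ov_j)-h(v_j)\qquad\text{for all }j .
\end{equation}
If \(gy=y\), then \(O\) is the identity, and~\eqref{eq:translation} gives
\(b=0\).

Suppose that \(g_ny\in Y\) for distinct isometries \(g_n(x)=U_nx+b_n\).
By~\eqref{eq:translation}, the vectors \(b_n\) are bounded. Passing to a
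subsequence, we have \(g_n\to g\), and \(gy\in Y\) by the choice of \(G\).
Replacing \(y\) by \(gy\) and \(g_n\) by \(g_ng^{-1}\), we may assume that
\(t_n=\|U_n-\mathrm{Id}\|+|b_n|\) is positive and tends to zero. Along a further
subsequence, \(b_n/t_n\to b\), and \((U_n-\mathrm{Id})/t_n\) tends to a
skew-symmetric map \(v\mapsto a\times v\). The pair \((b,a)\) is nonzero.

Let \(v=v_j\) and \(x\in\Kc(v)\). Since \(U_nv\in G\), there are points
\(x_n\in\Kc(U_nv)\) with \(x_n\to x\). By the definition of \(h\),
\[
  \ip x{U_nv-v}\leq h(U_nv)-h(v)\leq\ip{x_n}{U_nv-v}.
\]
The middle term equals \(\ip{b_n}{U_nv}\). Dividing by \(t_n\) and passing to the
limit, we get \(\ip x{a\times v}=\ip bv\), or equivalently
\[
  \ip bv+\ip a{x\times v}=0 .
\]
Thus \((b,a)\) is orthogonal to every \(V(v_j)\), contrary to the definition
of~\(Y\).
\end{proof}

\subsection{The case of general position}

The \emph{affinity} of two finite measures is
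\[
  \Aff(\mu,\mu')=\int\sqrt{\frac{\dd\mu}{\dd\tau}\,\frac{\dd\mu'}{\dd\tau}}\dd\tau,
\]
where \(\tau\) is any measure that dominates both. It is monotone in each
argument, and it does not change when one Borel isomorphism is applied to both
measures. Let \(\Gamma\) be the group generated by \(f_1,\dots,f_m\), and let
\(\Gamma_0\) be its subgroup of isometries. Let \(\nu_G\) be the restriction of
\(\nu\) to \(G\), and let \(\mu\) be the image of \(\nu_G\) under \(F\).

\begin{lemma}[comparison with convolution]\label{lem:comparison}
If \(\nu\) is in general position, then every finite \(S\subset\Gamma_0\)
satisfies
\[
  \sum_{g,g'\in S}\Aff(g\mu,g'\mu)\leq\|\lambda(S)\|^2 .
\]
\end{lemma}

\begin{proof}
\step{Step 1: tuples of nearby faces.}
For \(\eps>0\), consider the measure
\[
  \nu_G(\dd v_0)\prod_{j=1}^6
  \frac{\mathbf 1_{B(v_0,\eps)}(v_j)\,\nu_G(\dd v_j)}{\nu_G(B(v_0,\eps))}
\]
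on \(G^7\), where \(B(v,\eps)\) is a closed ball. Let \(\mu_\eps\) be its image
under \(F\), applied to each coordinate. The mass of \(\mu_\eps\) is at most
one. By general position, for \(\nu^{\otimes6}\)-almost every
\((v_1,\dots,v_6)\), the dimension of \(V(v_1)+\dots+V(v_j)\) increases with
\(j\) until it reaches six. So \(\mu_\eps\) is concentrated on \(Y\).

By Lemma~\ref{lem:rigid}, the countable group \(\Gamma_0\) acts freely on
\(\Gamma_0Y\), and each orbit meets \(Y\) in a finite set. Let \(Y_0\) consist of
the least elements of these finite sets in a fixed Borel linear order. Then
\(Y_0\) is Borel, and \((\gamma,y)\mapsto\gamma y\) identifies
\(\Gamma_0\times Y_0\) with \(\Gamma_0Y\). Let \(\tau\) be the projection of
\(\mu_\eps\) to \(Y_0\). The measure \(\mu_\eps\) has a density
\(\varphi_y(\gamma)^2\), with \(\varphi_y\geq0\), with respect to the product of
counting measure and \(\tau\). Consequently,
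\begin{equation}\label{eq:tuples}
  \sum_{g,g'\in S}\Aff(g\mu_\eps,g'\mu_\eps)
  =\int\|\lambda(S)\varphi_y\|^2\,\tau(\dd y)\leq\|\lambda(S)\|^2 .
\end{equation}

\step{Step 2: letting the tuples shrink.}
It remains to show that, for each \(g\in\Gamma_0\),
\begin{equation}\label{eq:shrink}
  \liminf_{\eps\to0}\Aff(\mu_\eps,g^{-1}\mu_\eps)\geq\Aff(\mu,g^{-1}\mu).
\end{equation}
Let \(O\) be the orthogonal part of \(g\). Put \(\nu'(A)=\nu_G(OA)\), and let
\(J\) be the density of the absolutely continuous part of \(\nu'\) with respect
to \(\nu_G\). Let
\[
  G'=\{v\in G:Ov\in G,\ gF(v)=F(Ov)\}.
\]
The restriction of \(g^{-1}\mu\) to \(F(G)\) is the image of \(\nu'|_{G'}\) under
\(F\). Hence \(\Aff(\mu,g^{-1}\mu)=\int_{G'}\sqrt J\dd\nu_G\). Since \(O\)
preserves distances, the same computation for tuples gives
\[
  \Aff(\mu_\eps,g^{-1}\mu_\eps)=\int_{G'}\sqrt{J(v)}
  \left(\frac{\int_{G'\cap B(v,\eps)}\sqrt J\dd\nu_G}
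  {\sqrt{\nu_G(B(v,\eps))\,\nu'(B(v,\eps))}}\right)^{6}\nu_G(\dd v),
\]
with \(0/0=0\). By Proposition~\ref{prop:differentiation}, the fraction tends to
one for \(\nu_G\)-almost every \(v\in G'\) with \(J(v)>0\). Fatou's lemma
yields~\eqref{eq:shrink}. Applying it to each term of~\eqref{eq:tuples} proves
the lemma.
\end{proof}

\begin{proposition}[general position]\label{prop:general}
If \(\nu\) is in general position, then~\eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
\step{Step 1: most words have large affinity.}
By Lusin's theorem, we can choose \(G\) with \(\nu(G)>1-\eta\). For a word \(w\)
of length \(n\) and positive probability, let \(p_w\) and \(q_w\) be the
densities, with respect to \(\nu\), of the laws of \(u_0\) and \(u_n\) given
\(\omega|n=w\). Then \(\EE\log p_{\omega|n}(u_0)=I(u_0;\omega|n)\). The negative
part of this logarithm has expectation at most one, because
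\(-t\log t\leq1\). The same holds for \(q_{\omega|n}(u_n)\). By
Lemma~\ref{lem:information} and Markov's inequality, the event
\[
  \mathcal E_n=\{u_0\in G,\ u_n\in G,\
  p_{\omega|n}(u_0)\leq e^{\eta n},\ q_{\omega|n}(u_n)\leq e^{\eta n}\}
\]
has probability at least \(1-3\eta\) for large \(n\). Call \(w\) \emph{good} if
\(\PP(\mathcal E_n\mid\omega|n=w)\geq1/2\). Then \(\omega|n\) is good with
probability at least \(1-6\eta\).

For a good word \(w\), the measure
\(\PP(\{F(u_0)\in\cdot\,\}\cap\mathcal E_n\mid\omega|n=w)\) has mass at least
\(1/2\). It is bounded above by \(e^{\eta n}\mu\) and, in view
of~\eqref{eq:flag}, by \(e^{\eta n}f_w\mu\). Therefore
\[
  \Aff(\mu,f_w\mu)\geq\tfrac12e^{-\eta n}.
\]

\step{Step 2: few matrices have large affinity.}
Let \(S\) be a nonempty set of maps \(f_w\), with \(w\) good, that have a common
ratio and distinct orthogonal parts. Fix \(\bar f\in S\). Then
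\(\bar f^{-1}S\subset\Gamma_0\), and its elements have word length at most
\(2n\). Affinity is the scalar product of the square roots of the densities. So
the Cauchy--Schwarz inequality and Lemmas~\ref{lem:comparison}
and~\ref{lem:rd} give
\[
  \tfrac14e^{-2\eta n}(\#S)^2
  \leq\Bigl(\sum_{f\in S}\Aff(\mu,f\mu)\Bigr)^2
  \leq\sum_{f,f'\in S}\Aff(f\mu,f'\mu)
  \leq\|\lambda(\bar f^{-1}S)\|^2\leq Cn^C\#S .
\]
Thus \(\#S\leq Cn^Ce^{2\eta n}\). Summing over the at most \((n+1)^m\) ratios
proves~\eqref{eq:goal}.
\end{proof}

\subsection{The degenerate case}

\begin{proposition}[a countable family of axes]\label{prop:degenerate}
If \(\nu\) is not in general position, there is a Borel map \(u\mapsto\ell(u)\),
taking countably many values in the set of lines through the origin, such that
\(\ell(u_0)=O_{\omega_1}\ell(u_1)\) almost surely. Consequently,
\eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
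\step{Step 1: minimal subspaces.}
Among the subspaces \(W\subset\R^6\) with \(\nu\{u:V(u)\subset W\}>0\), call
those of least dimension \emph{minimal}. This dimension is at most five. For
distinct minimal subspaces, the corresponding sets of directions intersect in a
\(\nu\)-null set. So there are countably many minimal subspaces, and almost every
\(V(u)\) lies in at most one of them.

Let \(W\) be minimal. By~\eqref{eq:flag}, either the event
\(\{V(u_0)\subset W,\ \omega_1=i\}\) is null, or \((f_i)_*^{-1}W\) is minimal and
contains \(V(u_1)\) almost surely on this event. By ergodicity, almost every
\(V(u)\) therefore lies in a minimal subspace \(W(u)\), and
\begin{equation}\label{eq:W}
  W(u_0)=(f_{\omega_1})_*W(u_1)\qquad\text{almost surely}.
\end{equation}

\step{Step 2: two subspaces of \(\R^3\).}
Let \(W_1(u)\) be the projection of \(W(u)\) to the first factor of
\(\R^3\times\R^3\), and let \(W_2(u)=\{z:(0,z)\in W(u)\}\). By~\eqref{eq:star}
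and~\eqref{eq:W}, \(W_j(u_0)=O_{\omega_1}W_j(u_1)\) for \(j=1,2\). In particular,
their dimensions are almost surely constant. If one of them is a line or a
plane, take this line, or the normal to this plane, as \(\ell(u)\). Otherwise
\(W_1(u)=\R^3\) and \(W_2(u)=\{0\}\), because \(u\in W_1(u)\) and
\(\dim W_1(u)+\dim W_2(u)\leq5\).

\step{Step 3: the remaining case gives a vertex.}
Now \(W(u)\) is the graph of a linear map of \(\R^3\). Write the skew-symmetric
part of this map as \(v\mapsto c(u)\times v\). Since
\(\det(O)\,O(c\times v)=Oc\times Ov\), formulas~\eqref{eq:star} and~\eqref{eq:W}
give \(c(u_0)=f_{\omega_1}(c(u_1))\). Hence
\[
  |c(u_0)-\pi(\omega)|=r_{\omega_1}|c(u_1)-\pi(\sigma\omega)| .
\]
The two distances have the same law and \(r_{\omega_1}<1\), so both vanish. Thus
\(c(u)\in\Kc(u)\) for almost every \(u\).

Let \(N(u)=\{v\in\R^3:\ip v{c(u)}=h(v)\}\) be the normal cone of \(\Kc\) at
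\(c(u)\). It depends only on \(W(u)\), and it contains almost every \(v\) with
\(W(v)=W(u)\). If it lay in a plane, the spaces \(V(v)\) would lie in a proper
subspace of \(W(u)\), contrary to minimality. So \(N(u)\) has interior points.
It lies in a half-space, because \(\Kc\) is not a point. Hence the barycentre of
\(N(u)\cap B(0,1)\) is nonzero. Let \(\ell(u)\) be the line that it spans.

The inclusion \(f_{\omega_1}(\Kc)\subset\Kc\) gives
\(N(u_0)\subset O_{\omega_1}N(u_1)\). The volumes of these cones inside the unit
ball have the same law, so they agree almost surely. Then the barycentres agree
too, and \(\ell(u_0)=O_{\omega_1}\ell(u_1)\).

\step{Step 4: conclusion.}
Choose a finite set of lines that contains \(\ell(u_0)\) with probability at
least \(1-\eta\). With probability at least \(1-2\eta\), the matrix
\(O_{\omega|n}\) maps one line of this set to another. Corollary~\ref{cor:axis}
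now gives~\eqref{eq:goal}.
\end{proof}

\begin{theorem}[subexponential growth]\label{thm:upper}
For every self-similar set in \(\R^3\), we have \(\log M_n=o(n)\).
\end{theorem}

\begin{proof}
Let \(\PP\) be given by Lemma~\ref{lem:ergodic}. By
Propositions~\ref{prop:general} and~\ref{prop:degenerate},
statement~\eqref{eq:goal} holds. Conditioning on whether \(O_{\omega|n}\) lies in
the set that it provides, we obtain
\[
  H_n(\PP)\leq\log2+3\eta n+6\eta n\log m
\]
for large \(n\). Since \(\eta\) is arbitrary, \(\rho(\PP)=0\).
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A system in \(\R^d\) extends to any space of higher dimension: let \(f_i\) act on
the new coordinates as multiplication by \(r_i\). The attractor becomes
\(K\times\{0\}\). It is therefore enough to prove (i) for \(d=3\) and (ii) for
\(d=4\). Part (i) follows from Theorem~\ref{thm:upper} and
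Proposition~\ref{prop:reduction}. Part (ii) is Theorem~\ref{thm:four}. Part
(iii) is Theorem~\ref{thm:five} with \(b\) large.
\end{proof}

\begin{corollary}[a rate in the plane]\label{cor:plane}
For every planar self-similar set and all small \(\delta\), the set \(E\) can be
covered by \(\exp\bigl(C(\log\log(1/\delta))^2\bigr)\) sets of diameter at most
\(\delta\).
\end{corollary}

\begin{proof}
The linear parts generate a virtually abelian group, so \(M_n\leq Cn^C\). The
second inequality of Lemma~\ref{lem:block} gives \(\log X_{2^k}\leq Ck^2\) for
\(k\geq1\). Take the least \(k\) with \(r_*^{2^k}\diam K\leq\delta\).
\end{proof}

\begin{corollary}[commuting linear parts]\label{cor:commuting}
In any \(\R^d\), the attractor of finitely many invertible affine contractions
with commuting linear parts satisfies \(\dimB E=0\).
\end{corollary}

\begin{proof}
Here \(M_n\leq(n+1)^m\), and Proposition~\ref{prop:reduction} applies.
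\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

The threshold between dimensions three and four is visible in
Proposition~\ref{prop:degenerate}. A normal cone at a vertex singles out an
axis. The stabilizer of an axis is virtually abelian in \(O(3)\), whereas in
\(O(4)\) it contains the free group used in Section~\ref{sec:lower}.

The four-dimensional example has overlaps, since four of its maps fix the apex.
We do not know whether \(\dimH E>0\) is possible in \(\R^4\) when the pieces are
disjoint.

The constant in Theorem~\ref{thm:four} has not been optimized. For \(d\geq5\),
the supremum of \(\dimH E\) over self-similar sets lies between \(d-4\) and
\(d-1\). Its value is unknown for every \(d\geq4\).

Finally, the proof in \(\R^3\) passes through an invariant measure and gives no
rate. It would be interesting to know whether a bound like that of
Corollary~\ref{cor:plane} holds there.

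\appendix

\section{Technical computations}\label{app:technical}

\subsection{Proof of Lemma~\ref{lem:information}}\label{app:information}

Extend \((u_j,\omega_j)\) to a stationary sequence indexed by \(\mathbb Z\).
Given \(\omega|j\), the directions \(u_0\) and \(u_j\) determine each other.
Hence the numbers
\[
  s_j=H(\omega_{j+1}\mid u_0,\omega|j)=H(\omega_{j+1}\mid u_j,\omega|j)
\]
are nonincreasing, by stationarity. Let \(s\) be their limit. The chain rule
gives \(H(\omega_1,\dots,\omega_n\mid u_0)\geq ns\). It suffices to show that
\(H(\omega_1,\dots,\omega_n)\leq ns+o(n)\).

Fix \(\eta>0\) and choose \(k\) with \(s_k<s+\eta\). There is a strictly positive
probability kernel \(q(i\mid v,w)\), defined for \(v\in S^2\) and \(|w|=k\) and
continuous in \(v\), such that
\[
  \EE\bigl[-\log q(\omega_{k+1}\mid u_k,\omega_1\ldots\omega_k)\bigr]<s+2\eta .
\]
To obtain it, mix the true conditional law with a small multiple of the uniform
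law, and approximate the result in probability by continuous kernels with the
same lower bound.

Let \(\hat u_0\) be a point nearest to \(u_0\) in a finite \(\eps\)-net of
\(S^2\), and put \(\hat u_j=O_{\omega|j}^{-1}\hat u_0\). Then
\(|\hat u_j-u_j|\leq\eps\) for all \(j\). If \(\eps\) is small, Gibbs' inequality
and the uniform continuity of \(\log q\) give, for every \(j\geq k\),
\[
  H(\omega_{j+1}\mid\hat u_0,\omega|j)
  \leq\EE\bigl[-\log q(\omega_{j+1}\mid\hat u_j,\omega_{j-k+1}\ldots\omega_j)\bigr]
  \leq s+3\eta .
\]
Therefore \(H(\omega_1,\dots,\omega_n)\leq H(\hat u_0)+k\log m+n(s+3\eta)\). This
proves that \(I(u_0;\omega|n)=o(n)\).

We used only stationarity and the fact that each letter acts on \(S^2\) by an
isometry. The same argument applied to the reversed sequence gives
\(I(u_n;\omega|n)=o(n)\).\qed

\subsection{Proof of Lemma~\ref{lem:rd}}\label{app:rd}

We combine a choice of absolute values, as in Guentner, Higson and
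Weinberger~\cite{GHW}, with the centroid method of Chatterji and
Ruane~\cite{CR} and Sapir~\cite{Sap}. If \(g\in\Gamma\) has orthogonal part
\(O\), put \(R_g=\det(O)\,O\). This defines a homomorphism
\(\Gamma\to SO(3)\), which is at most two-to-one on \(S\).

\step{Step 1: finitely many absolute values.}
Let \(A\subset\mathbb C\) be the ring generated by \(\sqrt{-1}\) and the entries
of all \(R_g\), and let \(\mathbb K\) be its field of fractions. The ring \(A\) is
finitely generated. By Noether normalization, there are algebraically
independent \(t_1,\dots,t_s\in\mathbb K\) and an integer \(N\geq1\) such that
every element of \(A\) is integral over \(A_0=\mathbb Z[1/N][t_1,\dots,t_s]\).
In particular, \(\mathbb K\) is a finite extension of
\(\mathbb K_0=\mathbb Q(t_1,\dots,t_s)\).

On \(\mathbb K_0\) consider the usual absolute value of \(\mathbb C\), the
\(p\)-adic Gauss norms for the primes \(p\mid N\), and, if \(s>0\), the absolute
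value \(2^{\deg}\). Let \(\mathcal V\) be the finite set of all their extensions
to \(\mathbb K\). Its non-archimedean members are discrete. We claim that, for
each \(L\), only finitely many \(a\in A\) satisfy
\begin{equation}\label{eq:bounded}
  |a|_v\leq1\ \text{ for non-archimedean }v\in\mathcal V,\qquad
  |a|_v\leq L\ \text{ for archimedean }v\in\mathcal V .
\end{equation}
Indeed, the minimal polynomial of \(a\) over \(\mathbb K_0\) has degree at most
\([\mathbb K:\mathbb K_0]\). Its coefficients lie in \(A_0\), which is integrally
closed. They are symmetric functions of the roots, and all roots obey the bounds
in~\eqref{eq:bounded}, because \(\mathcal V\) contains all extensions. So the
coefficients are constant polynomials, are \(p\)-integral for \(p\mid N\), and
are bounded in \(\mathbb C\). They are thus bounded integers, and the claim
follows.

\step{Step 2: a uniform counting bound.}
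Since \(\sqrt{-1}\in\mathbb K\), the form \(x^2+y^2+z^2\) is isotropic over
\(\mathbb K\), and the adjoint representation identifies \(PGL_2(\mathbb K)\)
with \(SO_3(\mathbb K)\). The image of a matrix \(M\) has trace
\((\tr M)^2/\det M-1\). For \(v\in\mathcal V\), the group \(\Gamma\) therefore
acts on the space \((\mathcal T_v,d_v)\) of Proposition~\ref{prop:spaces}. Put
\(D_v=0\) if \(\mathcal T_v\) is a tree, and \(D_v=\max(\Delta,2)\) otherwise,
with \(\Delta\) from that proposition. In the trees we consider only vertices.

For any \(x,y\in\prod_v\mathcal T_v\),
\begin{equation}\label{eq:count}
  \#\{g\in S:d_v(gx_v,y_v)\leq3D_v\text{ for all }v\}\leq C .
\end{equation}
To see this, let \(g,g'\) belong to this set. Then \(g^{-1}g'\) moves each
\(x_v\) by at most \(6D_v\). So \(\tr(R_g^{-1}R_{g'})\)
satisfies~\eqref{eq:bounded} with a fixed \(L\), and lies in a fixed finite set.
In the Hilbert--Schmidt norm,
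\(\|R_g-R_{g'}\|^2=6-2\tr(R_g^{-1}R_{g'})\). Hence distinct matrices \(R_g\)
from this set are uniformly separated. The compactness of \(SO(3)\)
gives~\eqref{eq:count}.

\step{Step 3: centres of triangles.}
Fix base points \(o_v\). For \(\gamma\in\Gamma\) and a vector \(k=(k_v)\) of
nonnegative integers, let \(x_k(\gamma)\) have as its \(v\)th coordinate the point
of \([o_v,\gamma o_v]\) at distance \(\min(k_v,d_v(o_v,\gamma o_v))\) from
\(o_v\). Write \(x\approx y\) if \(d_v(x_v,y_v)\leq D_v\) for all \(v\).

Given \(g\in S\) and \(\gamma\in\Gamma\), consider the triangles with vertices
\(o_v\), \(go_v\), \(g\gamma o_v\). Let \(k_v\) and \(l_v\) be the integer parts
of the Gromov products at \(o_v\) and at \(go_v\). These two products add up to
\(d_v(o_v,go_v)\leq Cn\), and in a tree they are integers. By
Proposition~\ref{prop:spaces},
\begin{equation}\label{eq:centroid}
  x_l(\gamma)\approx x_l(g^{-1}),\qquad
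  gx_l(g^{-1})\approx x_k(g),\qquad
  x_k(g)\approx x_k(g\gamma).
\end{equation}
There are at most \(Cn^C\) possible pairs \((k,l)\).

\step{Step 4: summation.}
Fix \((k,l)\) and nonnegative \(\varphi,\chi\in\ell^2(\Gamma)\). Let \(S'\) be
the set of \(g\in S\) that satisfy the middle relation in~\eqref{eq:centroid}.
Let \(\varphi_g\) be the restriction of \(\varphi\) to
\(\{\gamma:x_l(\gamma)\approx x_l(g^{-1})\}\), and let \(\chi_g\) be the
restriction of \(\chi\) to \(\{\gamma':x_k(\gamma')\approx x_k(g)\}\). The pairs
\((g,\gamma)\) of type \((k,l)\) contribute to
\(\ip{\lambda(S)\varphi}\chi=\sum_{g,\gamma}\varphi(\gamma)\chi(g\gamma)\) at
most
\[
  \sum_{g\in S'}\|\varphi_g\|\,\|\chi_g\|
  \leq(\#S)^{1/2}\Bigl(\sum_{g\in S'}\|\varphi_g\|^2\|\chi_g\|^2\Bigr)^{1/2}.
\]
In the last sum, the term \(\varphi(\gamma)^2\chi(\gamma')^2\) occurs only for
those \(g\) that move each coordinate of \(x_l(\gamma)\) to within \(3D_v\) of the
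corresponding coordinate of \(x_k(\gamma')\). By~\eqref{eq:count}, the sum is at
most \(C\|\varphi\|^2\|\chi\|^2\). Adding over \((k,l)\) proves the lemma.\qed

\section{Standard facts used in the proof}\label{app:standard}

\begin{proposition}[\'Swierczkowski~\cite{Swi}]\label{prop:free}
If \(\cos\alpha\) is rational and different from \(0,\pm\frac12,\pm1\), then the
rotations of \(\R^3\) through \(\alpha\) about two perpendicular axes freely
generate a free group.
\end{proposition}

\begin{proposition}[{mass distribution principle; see \cite[Chapter~4]{Fal}}]
\label{prop:mass}
If a Borel probability measure \(\mu\) is concentrated on \(A\subset\R^d\) and
\(\mu(U)\leq C(\diam U)^s\) for all Borel sets \(U\) of sufficiently small
diameter, then \(\dimH A\geq s\).
\end{proposition}

\begin{proposition}[{Bauer's maximum principle; see \cite[Chapter~7]{AB}}]
\label{prop:bauer}
An upper semicontinuous convex function on a nonempty compact convex subset of a
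locally convex Hausdorff space attains its maximum at an extreme point.
\end{proposition}

\begin{proposition}[{differentiation of measures; see \cite[Chapter~2]{Mat}}]
\label{prop:differentiation}
Let \(\mu\) and \(\mu'\) be finite Borel measures on \(\R^d\). For \(\mu\)-almost
every \(x\), the ratio \(\mu'(B(x,\eps))/\mu(B(x,\eps))\) converges, as
\(\eps\to0\), to the density at \(x\) of the absolutely continuous part of
\(\mu'\) with respect to \(\mu\).
\end{proposition}

\begin{proposition}[{spaces for \(PGL_2\); see \cite[Chapter~II]{Ser} and
\cite[Chapter~III.H]{BH}}]\label{prop:spaces}
Let \(v\) be an absolute value on a field \(\mathbb K\).
\begin{enumerate}
\item[\rm(a)] If \(v\) is discrete and non-archimedean, then \(PGL_2(\mathbb K)\)
acts on a simplicial tree \(\mathcal T_v\) with edges of length one. If \(M\)
fixes a vertex, then \(|(\tr M)^2/\det M|_v\leq1\).
\item[\rm(b)] If \(v\) comes from an embedding in \(\mathbb C\), then
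\(PGL_2(\mathbb K)\) acts isometrically on hyperbolic three-space
\(\mathcal T_v\). If \(M\) moves some point by at most \(L\), then
\(|(\tr M)^2/\det M|_v\leq4e^L\).
\item[\rm(c)] Let \(x,y,z\in\mathcal T_v\), and let \(t\geq0\) be at most the
Gromov product \(\frac12(d_v(x,y)+d_v(x,z)-d_v(y,z))\). The points of \([x,y]\)
and \([x,z]\) at distance \(t\) from \(x\) coincide in case {\rm(a)}. In case
{\rm(b)}, their distance is at most an absolute constant \(\Delta\).
\end{enumerate}
\end{proposition}

\begin{thebibliography}{99}\small

\bibitem{AB} C.~D. Aliprantis and K.~C. Border. \emph{Infinite Dimensional
Analysis}. 3rd ed., Springer, 2006.

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive
Curvature}. Springer, 1999.

\bibitem{CW} D.~Calegari and A.~Walker. Extreme points in limit sets.
\emph{Proc. Amer. Math. Soc.} 147 (2019), 3829--3837.

\bibitem{CR} I.~Chatterji and K.~Ruane. Some geometric groups with rapid decay.
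\emph{Geom. Funct. Anal.} 15 (2005), 311--339.

\bibitem{DT} I.~B. Davydkin and A.~V. Tetenov. On convex hulls of self-similar
sets (in Russian). \emph{Vestn. Novosib. Gos. Univ. Ser. Mat. Mekh. Inform.}
5, no.~2 (2005), 21--27.

\bibitem{Fal} K.~Falconer. \emph{Fractal Geometry: Mathematical Foundations and
Applications}. 3rd ed., Wiley, 2014.

\bibitem{GS} P.~Gritzmann and B.~Sturmfels. Minkowski addition of polytopes:
computational complexity and applications to Gr\"obner bases. \emph{SIAM J.
Discrete Math.} 6 (1993), 246--269.

\bibitem{GHW} E.~Guentner, N.~Higson and S.~Weinberger. The Novikov conjecture
for linear groups. \emph{Publ. Math. IH\'ES} 101 (2005), 243--268.

\bibitem{Gus} D.~Gusfield. \emph{Sensitivity Analysis for Combinatorial
Optimization}. PhD thesis, University of California, Berkeley, 1980.

\bibitem{Haa} U.~Haagerup. An example of a non nuclear \(C^*\)-algebra, which has
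the metric approximation property. \emph{Invent. Math.} 50 (1979), 279--293.

\bibitem{KLSW} R.~Kenyon, J.~Li, R.~S. Strichartz and Y.~Wang. Geometry of
self-affine tiles II. \emph{Indiana Univ. Math. J.} 48 (1999), 25--42.

\bibitem{KK} I.~Kirat and I.~Kocyigit. On the convex hulls of self-affine
fractals. arXiv:1504.07396, 2015.

\bibitem{Kuk} M.~Kukushkin. Hausdorff dimension of the set of extreme points of
a random countable stable zonotope. arXiv:2608.28004, 2026.

\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean
Spaces}. Cambridge University Press, 1995.

\bibitem{Mis} M.~Misiurewicz. A short proof of the variational principle for a
\(\mathbb Z_+^N\) action on a compact space. \emph{Ast\'erisque} 40 (1976),
147--157.

\bibitem{Sap} M.~Sapir. The rapid decay property and centroids in groups.
\emph{J. Topol. Anal.} 7 (2015), 513--541.

\bibitem{Ser} J.-P. Serre. \emph{Trees}. Springer, 1980.

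\bibitem{SP} S.~Silvestri and R.~A. P\'erez. Sofic systems and extreme points of
self-affine limit sets. arXiv:2609.23174, 2026.

\bibitem{SW} R.~S. Strichartz and Y.~Wang. Geometry of self-affine tiles I.
\emph{Indiana Univ. Math. J.} 48 (1999), 1--23.

\bibitem{Swi} S.~\'Swierczkowski. A class of free rotation groups. \emph{Indag.
Math. (N.S.)} 5 (1994), 221--226.

\bibitem{Tet} A.~V. Tetenov. On the length of the set of extreme points for
self-similar sets in \(\R^2\). \emph{Sib. \`Elektron. Mat. Izv.} 6 (2009),
522--525.

\bibitem{TD} A.~Tetenov and I.~Davydkin. Hausdorff dimension of the set of
extreme points of a self-similar set. arXiv:math/0202215, 2002.

\bibitem{Vass} J.~Vass. On the exact convex hull of IFS fractals.
\emph{Fractals} 26 (2018), 1850002.

\end{thebibliography}
\end{document}
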